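\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\def\Arg{\mathrm{Arg}\, }
\def\Rea{\mathrm{Re}\, }
\renewcommand{\thesubsection}{\arabic{subsection}}
\title{A converse to the Obrechkoff inequality\\
and Poincar\'e's multiplier problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $f$ be a real polynomial with zeros $z_1,\dots,z_n$ outside $[0,\infty)$,
and $D(f)$ the least degree of a non-zero multiple of $f$ with non-negative
coefficients. Let $\Lambda(f)$ be the supremum of $\sum\phi(z_j)$ over
non-negative subharmonic functions $\phi$ in $\C\setminus[0,\infty)$ whose
circular means are at most $1$. Then
$$\Lambda(f)\leq D(f)\leq C\Lambda(f)$$
with an absolute constant $C$. If the zeros stay in a fixed compact subset of
$\C\setminus[0,\infty)$, then $D(f)=\Lambda(f)+O(\log^2n)$. For zeros on the
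unit circle, $D(f)$ is comparable to an explicit density of
Beurling--Malliavin type. We also describe the sequences on which the Laplace
transform of a compactly supported probability measure can vanish.

2020 AMS Subj. Class. 30C15, 31A05, 26C10, 60E10.

Keywords: polynomials, positive coefficients, subharmonic functions.
\end{abstract}

\subsection{Introduction}

Put $\Omega=\C\setminus[0,\infty)$. Throughout the paper, $f$ is a monic real
polynomial of degree $n\geq1$ with zeros $z_1,\dots,z_n\in\Omega$. Poincar\'e
\cite{P} showed in 1883 that $f$ divides a non-zero polynomial with
non-negative coefficients. The multiplier problem is to find the least degree
$D(f)$ of such a polynomial.

The classical upper bound, due to Curtiss \cite{C}, is
\begin{equation}\label{cur}
D(f)\leq\sum_{0<\Arg z_j\leq\pi}\left\lceil\frac{\pi}{\Arg z_j}\right\rceil,
\end{equation}
and Obrechkoff's inequality \cite{O} gives the lower bound
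\begin{equation}\label{obr}
D(f)\geq\frac{\pi}{2\alpha}\,\#\{j:|\Arg z_j|\leq\alpha\},
\quad 0<\alpha<\pi/2.
\end{equation}
These can differ by a factor of order $\log n$. Hong and Riggs \cite{HR}, who
discuss the problem of finding $D(f)$, proved that for any given arguments of
the zeros there are moduli for which (\ref{cur}) is an equality. Kepka and
Korbel\'a\v r \cite{KK} found $D(f)$ for cubic polynomials, and their paper
surveys the other known estimates. Here we determine $D(f)$ for every $f$
up to an absolute constant factor, and asymptotically under mild restrictions
on the zeros.

For a finite positive measure $\nu$ in the plane, let
\begin{equation}\label{pot}
u_\nu(z)=\int_{|\zeta|\leq1}\log|z-\zeta|\,d\nu+
\int_{|\zeta|>1}\log|1-z/\zeta|\,d\nu .
\end{equation}
We call $\nu$ {\em admissible} if it is symmetric (that is, invariant under
complex conjugation) and
\begin{equation}\label{ineq}
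u_\nu(z)\leq u_\nu(|z|),\quad z\in\C.
\end{equation}
The counting measure of the zeros of a polynomial $P$ is denoted by $\mu_P$.
It is admissible when the coefficients of $P$ are non-negative. Answering a
question of Ghosh and Zeitouni, Bergweiler and Eremenko proved the following.
\vspace{.1in}

\noindent
{\bf Theorem A.} \cite{BE} {\em The weak limits of the measures
$\mu_P/\deg P$, where $P$ has positive coefficients, are exactly the
admissible measures of mass at most $1$.}
\vspace{.1in}

This theorem neither prescribes individual zeros nor bounds the degree, so it
gives no upper estimate of $D(f)$. We will not use it.

Eremenko and Fryntov \cite{EF} derived a strengthening of Obrechkoff's
inequality directly from (\ref{ineq}). Our first result is a complete system
of inequalities of this kind. A {\em test function} is a non-negative
subharmonic function $\phi$ in $\Omega$ such that
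$$\frac1{2\pi}\int_0^{2\pi}\phi(re^{i\theta})\,d\theta\leq1,\quad r>0.$$
For a finite measure $\mu$ on $\Omega$ we set
$$\Lambda(\mu)=\sup_\phi\int\phi\,d\mu,\qquad
\Lambda(f)=\Lambda(\mu_f)=\sup_\phi\sum_{j=1}^n\phi(z_j),$$
where $\phi$ runs over all test functions.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em If $\nu$ is admissible, then
$\int_\Omega\phi\,d\nu\leq\nu(\C)$ for every test function $\phi$.
Conversely, for every finite symmetric measure $\mu$ on $\Omega$ with
$\Lambda(\mu)<\infty$ there is an admissible measure $\nu\geq\mu$ of total
mass $\Lambda(\mu)$.}
\vspace{.1in}

In particular, $D(f)\geq\Lambda(f)$. The function $\phi=1$ gives
$\Lambda(f)\geq n$. The inequality of \cite{EF} corresponds to
\begin{equation}\label{tent}
\phi(z)=2\pi a^{-2}\,(a-|\Arg z|)^+,\quad 0<a\leq\pi,
\end{equation}
and the choice $a=2\alpha$ gives (\ref{obr}). Our main result says that, up to
a constant factor, there are no obstructions other than test functions. The
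letters $C$ and $c$ always denote positive absolute constants, not necessarily
the same in different places.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em For every $f$ we have
$\Lambda(f)\leq D(f)\leq C\Lambda(f)$.}
\vspace{.1in}

We mention two consequences whose statements do not involve $\Lambda$.
If $|f(z)|\leq f(|z|)$ for all $z$, then $D(f)\leq Cn$. For arbitrary $f$ and
$k\geq1$ we have $D(f)\leq CD(f^k)/k$, because $\Lambda(f^k)=k\Lambda(f)$.
The first of these should be compared with the theorems of De Angelis
\cite{DA} and of Michelen and Sahasrabudhe \cite{MS1}. Under additional
conditions they give non-negativity of the coefficients of a power of $f$,
but the exponent depends on $f$.

When the zeros are not too close to $[0,\infty]$, the lower bound is
asymptotically exact.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $0<\delta\leq1\leq R$, and suppose that
$|\Arg z_j|\geq\delta$ and $1/R\leq|z_j|\leq R$ for all $j$. Then}
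$$\Lambda(f)\leq D(f)\leq\Lambda(f)+
\frac{C}{\delta^2}\,\log\frac{2n}{\delta}\,\log\frac{2nR}{\delta}.$$

Thus $D(f^k)=k\Lambda(f)+O(\log^2k)$ as $k\to\infty$, for every fixed $f$.
If all zeros lie on the rays $\Arg z=\pm\alpha$, $0<\alpha<\pi/2$, then
$\Lambda(f)=\pi n/(2\alpha)$. This follows from (\ref{tent}) and the example
in \cite{EF}, which is an admissible measure of mass $\pi/\alpha$ with unit
atoms at $e^{\pm i\alpha}$. By \cite{HR}, some of these polynomials have
$D(f)=(n/2)\lceil\pi/\alpha\rceil$. So the dependence on $R$ in Theorem 3
cannot be removed, and $C$ in Theorem 2 cannot be replaced by $1+o(1)$.

For zeros on the unit circle the answer can be made explicit. For an interval
$I=[p,q]$, let $n(I)$ be the number of $j$ with $\Arg z_j\in I\cap(0,\pi]$,
and put $|I|=q-p$, $q_I=q$. Let $B(f)$ be the infimum of $\gamma>0$ such that
\begin{equation}\label{bm}
\sum_I |I|^2/q_I^2\leq1/2
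\end{equation}
for every finite family of disjoint non-degenerate closed intervals
$I\subset[0,\infty)$ with $n(I)\geq\gamma|I|$. This is a finite analog of the
density of Beurling and Malliavin \cite{BM}.
\vspace{.1in}

\noindent
{\bf Theorem 4.} {\em If all zeros of $f$ lie on the unit circle, then
$$cB(f)\leq D(f)\leq CB(f).$$}

In the last section we use this to find polynomials for which $D(f)$ has
order $n\sqrt{\log n}$, while (\ref{obr}) gives $O(n)$ and (\ref{cur}) has
order $n\log n$.

Finally, Theorem 2 has a continuous version. It describes the subsets of zero
sets of characteristic functions of bounded random variables.
\vspace{.1in}

\noindent
{\bf Theorem 5.} {\em Let $Z$ be a sequence in the upper half-plane. Let
$\ell(Z)\leq\infty$ be the infimum of $\ell$ for which there is a probability
measure $P$ on $[0,\ell]$ such that $\int e^{tw}dP(t)$ vanishes on $Z$, with
multiplicities. Let $\Lambda^*(Z)$ be the supremum of
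$\sum_{\zeta\in Z}\phi(\zeta)$ over subharmonic $\phi\geq0$ in the upper
half-plane with $\int_0^\infty\phi(x+iy)\,dy\leq2\pi$ for all $x$. Then
$$\Lambda^*(Z)\leq\ell(Z)\leq C\Lambda^*(Z).$$}

For spaces defined by growth conditions, with no positivity requirement, the
description of zero subsets through duality and test functions has been
developed by Khabibullin and his coauthors; see \cite{K}. Theorem 1 follows
this general idea. The main work here is to pass from an admissible measure to
a polynomial with positive coefficients, keeping the prescribed zeros and
controlling the degree.

We have not tried to compute the constants, and we do not claim that the error
term in Theorem 3 is best possible.

\subsection{Proof of Theorem 1}

We often use the coordinate $w=x+iy=\log z$, keeping the same letters for
measures and test functions. Then $\Omega$ becomes the strip $0<y<2\pi$. By
the mean value inequality over discs, every test function satisfies
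\begin{equation}\label{point}
\phi(x+iy)\leq4/\min\{y,2\pi-y\},
\end{equation}
so $\Lambda(f)<\infty$. We fix a smooth radial probability density $\kappa$
supported in the unit disc, and put
$\kappa_\epsilon(z)=\epsilon^{-2}\kappa(z/\epsilon)$.

For a test function $\phi$, the functions
\begin{equation}\label{reg}
\phi_\epsilon(w)=(1-\epsilon)\,(\phi*\kappa_\epsilon)
\bigl(i\pi+(1-\epsilon)(w-i\pi)\bigr)
\end{equation}
are test functions which are smooth in the closed strip, and bounded there
together with each derivative. Upper semicontinuity and the mean value
inequality show that every point is a Lebesgue point of $\phi$. Hence
$\phi_\epsilon\to\phi$ pointwise as $\epsilon\to0$.

Let $\nu$ be admissible, and $U(x)=u_\nu(e^x)$. By the three circles theorem,
$U$ is convex and non-decreasing. We write $U'$ for its right derivative, and
$\sigma$ for the measure $U''$. The function $V(w)=U(x)-u_\nu(e^w)$ is
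non-negative, vanishes for $y=0$, and
\begin{equation}\label{ends}
\frac1{2\pi}\int_0^{2\pi}V(x+iy)\,dy\leq
\int\log\left(1+e^{-|x-\log|\zeta||}\right)d\nu(\zeta)\to0,\quad x\to\pm\infty.
\end{equation}
By Jensen's formula it follows that $0\leq U'\leq\nu(\C)$, so
$\sigma(\R)\leq\nu(\C)$.

By symmetry of $\nu$ and Fatou's lemma, it is enough to prove the first
statement for a symmetric test function $\phi$ of the form (\ref{reg}). This is
a Lipschitz function on the cylinder $\C/2\pi i\mathbb Z$. Its Laplacian is a
non-negative function plus a measure with bounded linear density on the line
$y=0$, where $V$ vanishes. Let $0\leq\chi(x)\leq1$ be a smooth function, equal
to $1$ for $|x|\leq X$ and to $0$ for $|x|\geq X+1$, with
$|\chi'|+|\chi''|\leq C$. Since $\Delta V=d\sigma\,dy-2\pi\,d\nu$, we have
$$\iint\chi\phi\,d\sigma\,dy-2\pi\int\chi\phi\,d\nu=\int V\Delta(\chi\phi)
\geq\iint V\,(2\chi'\phi_x+\chi''\phi)\,dx\,dy.$$
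The right side tends to $0$ as $X\to\infty$, by (\ref{ends}). So
$\int\phi\,d\nu\leq\sigma(\R)\leq\nu(\C)$.

For the converse, put $N=\Lambda(\mu)-\mu(\Omega)\geq0$. For a smooth function
$t\geq0$ with compact support in $\Omega$, let
$$\psi_t(\zeta)=\int\log\left|\frac{z-\zeta}{|z|-\zeta}\right|t(z)\,dA(z),$$
where $dA$ is the area element. This function is continuous on the Riemann
sphere, vanishes at $\infty$, is subharmonic in $\Omega$, and has zero mean on
every circle $|\zeta|=r$. Let $k=-\min\psi_t$. Either $\psi_t=0$, or $k>0$ and
$1+\psi_t/k$ is a test function. In both cases $\int\psi_t\,d\mu\leq kN$.
Therefore
\begin{equation}\label{mm}
\int\psi_t\,d(\mu+\tau)\leq0,
\end{equation}
where $\tau$ is the atom of mass $N$ at a point of minimum of $\psi_t$.

Positive measures of mass $N$ on the sphere form a weakly compact convex set.
The left side of (\ref{mm}) is affine and continuous in $\tau$, and affine in
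$t$. By the minimax theorem \cite{F}, there is one such measure $\tau$ which
satisfies (\ref{mm}) for all $t$. Discard its atom at $\infty$, and put
$u=u_{\mu+\tau}$. By Fubini's theorem, $u(z)\leq u(|z|)$ almost everywhere. So
for almost every $r$ we have $u\leq u(r)$ almost everywhere on the circle
$|z|=r$, and hence everywhere inside it. Letting $r$ decrease to $|z|$ and
using upper semicontinuity, we get $u(z)\leq u(|z|)$ for all $z$.

The average $\nu$ of $\mu+\tau$ and its reflection is admissible, $\nu\geq\mu$,
and $\nu(\C)\leq\Lambda(\mu)$. Equality holds by the first part of the theorem.

\subsection{Proof of Theorem 2}

We replace the measure given by Theorem 1 with the zeros of a polynomial $G$
divisible by $f$. Then we multiply $G$ by a fixed power of a suitable
polynomial with log-concave coefficients. We need four lemmas, the first three
of which are also used in the next section.
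\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em If $1/R\leq|z_j|\leq R$ for all $j$, then there is an
admissible measure $\nu\geq\mu_f$ of mass $m=\Lambda(f)+2$, supported in the
annulus $|\log|z||\leq\log R+C\log m$.}
\vspace{.1in}

{\em Proof.} Write $\Lambda=\Lambda(f)$. Let $u$ be the potential of the
measure given by Theorem 1 for $\mu=\mu_f$, and $U(x)=u(e^x)$. The function
$q=\Lambda+1-U'$ is non-increasing, with values in $[1,\Lambda+1]$. Let
$A>40$ be a large constant. Among the first
$\lfloor\log_2(\Lambda+1)\rfloor+1$ consecutive intervals of length $A$ to the
right of $\log R$ there is one, say $[a,a+A]$, with $q(a+A)\geq q(a)/2$.

Put $x_0=a+20$. The subharmonic function
$$v(w)=u(e^w)-U(x_0)-U'(x_0)(x-x_0)$$
vanishes at $x_0$, and $v\leq20q(a)$ for $|w-x_0|\leq20$. By Jensen's formula,
its Riesz measure $\rho$ in the disc $|w-x_0|<10$ has mass at most $Cq(a)$.
The Poisson--Jensen formula in this disc and Harnack's inequality give
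$$v(w)\geq-Cq(a)-\int\log\frac{20}{|x-\Rea\omega|}\,d\rho(\omega),
\quad|w-x_0|\leq5.$$
Averaging the right side in $x$, we find $x_1\in[x_0,x_0+1]$ such that
$u(e^{x_1+iy})\geq U(x_1)-C_0q(a)$ for all $y$, with an absolute constant
$C_0$.

Let $l(x)=U(x_1)-C_0q(a)+(\Lambda+1)(x-x_1)$, and replace $u(e^w)$ by
$\max\{u(e^w),l(x)\}$ for $x>x_1$. The new function is subharmonic, symmetric,
and satisfies (\ref{ineq}). We have $(l-U)'=q>0$, and $q\geq q(a)/2$ on
$[a,a+A]$. So if $A\geq21+2C_0$, the new function equals $l(x)$ for
$x\geq a+A$.

We make the same modification to the left of $-\log R$, with a linear function
of slope $-1$, and then add $x$ to the result. The function obtained is
constant near $z=0$ and equals $(\Lambda+2)\log|z|+\mathrm{const}$ near
$\infty$. Its Riesz measure has the required properties.
\vspace{.1in}

A {\em bump of size $\ell$} is a $C^3$ function $\chi$ in the $z$-plane,
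supported in a disc of radius $\ell$, whose derivatives of order $k=0,1,2,3$
are bounded by $\ell^{-k}$. For a finite signed measure $\eta$ we put
$$\|\eta\|=\sup\left|\int\chi\,d\eta\right|,$$
where the supremum is over bumps of all sizes. The next lemma combines the
matching of moments, as in Yulmukhametov's approximation theorem \cite{Y},
with the rounding procedure of Beck and Fiala \cite{BF}.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em Let $\tau$ be a finite positive symmetric measure with
compact support. There is a monic real polynomial $g$ with zeros in the
support of $\tau$, such that $\deg g\leq\tau(\C)$ and $\|\mu_g-\tau\|\leq C$.}
\vspace{.1in}

{\em Proof.} It suffices to find a sum $\tau_0$ of at most $\tau(\C)/2$ unit
atoms in the support of $\tau$ with $\|\tau_0-\tau/2\|\leq C$, and to add its
reflection. By a weak limit argument we may assume that $\tau$ has finitely
many atoms. We start with $\tau/2$ and change the masses of the atoms. An atom
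is called fractional if its current mass is not an integer.

Take a half-open square containing the support, and process its dyadic
subsquares in order of increasing size. In a square $Q$ we do the following.
If $Q$ contains more than $6$ fractional atoms, there is a non-zero real
measure on them which annihilates all polynomials of degree at most $2$ in two
real variables. We add the least positive multiple of it which makes one of
the masses an integer. This is repeated until at most $6$ fractional atoms
remain in $Q$. Nothing has to be done in sufficiently small squares. At the
very end we round down the remaining fractional masses, of which there are at
most $6$. This gives $\tau_0$.

Every mass stays between the same two consecutive integers. When the turn of
$Q$ comes, it contains at most $24$ fractional atoms. So the change made in
$Q$ has total variation at most $24$, and it annihilates quadratic polynomials.

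Let $\chi$ be a bump of size $\ell$. By Taylor's formula, a square of side
$s\leq\ell$ changes the integral of $\chi$ by at most $C(s/\ell)^3$. At most
$C(\ell/s)^2$ squares of this side meet the support of $\chi$. Thus the total
change due to the squares of side at most $\ell$ is bounded by $C$. After they
are processed, the support of $\chi$ contains at most $C$ fractional atoms,
and the mass of each of them subsequently changes by at most $1$ in total.
This proves the lemma.
\vspace{.1in}

\noindent
{\bf Lemma 3.} {\em Let $\eta$ be a finite signed measure with
$\int\log(1+|\zeta|)\,d|\eta|<\infty$. Put
$E(z)=\int\log|z-\zeta|\,d\eta(\zeta)$ and $E_\epsilon=E*\kappa_\epsilon$. Then}
$$|\nabla E_\epsilon|\leq C\|\eta\|/\epsilon,\qquad
|E_\epsilon(z)-E_\epsilon(z')|\leq
C\|\eta\|\log\left(2+|z-z'|/\epsilon\right).$$

{\em Proof.} The convolution $\log|\cdot|*(\kappa_\epsilon-\kappa_{2\epsilon})$
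is a fixed smooth function of $z/\epsilon$, which vanishes for
$|z|\geq2\epsilon$. Hence $|E_\epsilon-E_{2\epsilon}|\leq C\|\eta\|$ and
$|\nabla(E_\epsilon-E_{2\epsilon})|\leq C\|\eta\|/\epsilon$. Since
$\nabla E_\epsilon\to0$ as $\epsilon\to\infty$, summation over the scales
$2^j\epsilon$ gives the first estimate. For the second, pass from $\epsilon$ to
the least scale $2^j\epsilon\geq|z-z'|$, $j\geq0$, and apply the first estimate
at that scale.
\vspace{.1in}

Log-concave sequences below are finite and have no internal zeros. This class
is closed under convolution. By Chebyshev's inequality, every distribution on
the integers with variance $s^2$ has an atom of mass at least $c/(1+s)$. The
following estimate is obtained by a classical argument of Cram\'er.
\vspace{.1in}

\noindent
{\bf Lemma 4.} {\em The characteristic function $\xi$ of a log-concave
distribution on the integers with variance $s^2$ satisfies
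$|\xi(\theta)|\leq(1+cs^2\theta^2)^{-1/4}$ for $|\theta|\leq\pi$.}
\vspace{.1in}

{\em Proof.} We have $Y(\theta):=|\xi(\theta)|^2=\sum q_j\cos j\theta$, where
$(q_j)$ is a symmetric log-concave distribution with variance $2s^2$. For
$l=\lceil1/q_0\rceil$ we have $q_l\leq1/(2l+1)\leq q_0/2$, so
$q_j\leq q_02^{-j/l}$ for $j\geq l$. Hence $s^2\leq Cq_0l^3\leq C/q_0^2$.
Summation by parts gives
$$Y(\theta)\leq\pi q_0/|\theta|\leq A/(s|\theta|),\quad|\theta|\leq\pi,$$
with an absolute constant $A$. This proves the lemma for $s|\theta|\geq2A$.
For $0<s|\theta|<2A$ it suffices to show that $1-Y(\theta)\geq cs^2\theta^2$.

If $s\geq2A$, take an integer $p$ with $2A\leq ps|\theta|\leq4A$. Then
$p|\theta|\leq2$, and $1/2\leq1-Y(p\theta)\leq p^2(1-Y(\theta))$, as required.
If $s<2A$, then $q_1\geq cs^2$. Indeed, either $q_1\geq q_0/2\geq c$, or
$q_j\leq2^{1-j}q_1$ for all $j\geq1$. Now we use
$1-Y(\theta)\geq2q_1(1-\cos\theta)$.
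\vspace{.1in}

We turn to the upper bound in Theorem 2. Let $\nu$ and $m$ be as in Lemma~1,
and put $u(z)=\int\log|z-\zeta|\,d\nu$, $U(x)=u(e^x)$ and $\sigma=U''$.
\vspace{.1in}

{\em 1. The local scale.} Define
$$\lambda(x)=\max\{t\in(0,1]:\ t\,\sigma((x-t,x+t))\leq1\}.$$
Then $\lambda\geq1/m$, and $\lambda$ is Lipschitz with constant $1$. With
$b=U'(x)$ we have, by (\ref{ineq}),
\begin{equation}\label{flat}
u(e^w)\leq U(x)+b\,(\Rea w-x)+1\quad\mbox{for}\quad|\Rea w-x|\leq\lambda(x).
\end{equation}
By Jensen's formula,
\begin{equation}\label{small}
\nu\{w:|w-x|\leq\lambda(x)/3\}\leq1/\log3<1.
\end{equation}
In particular, these discs contain no zeros of $f(e^w)$.
\vspace{.1in}

{\em 2. The polynomial $G$.} Take a two-sided sequence with
$x_{j+1}=x_j+\lambda_j/10$, where $\lambda_j=\lambda(x_j)$. This is possible
because $x+\lambda(x)/10$ is an increasing bijection of $\R$. By (\ref{small}),
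each rectangle
$$N_j=\{x+iy:\ x_j\leq x<x_{j+1},\ |y|\leq\lambda_j/10\}$$
has $\nu$-measure less than $1$. Replace the part of $\nu-\mu_f$ in $N_j$ by two
equal atoms of the same total mass at $x_j\pm i\lambda_j/10$. Doing this for
all $j$, we obtain a symmetric measure $\tau$ with compact support in
$\C\setminus\{0\}$. As $\lambda_{j\pm1}\geq0.9\lambda_j$, and
$\lambda\leq1.1\lambda_j$ on $[x_j,x_{j+1}]$, the discs $|w-x|<\lambda(x)/20$,
$x\in\R$, do not meet the support of $\tau$.

We claim that $\|\tau-(\nu-\mu_f)\|\leq C$. Put $r_j=e^{x_j}$. In the
$z$-plane, $N_j$ lies in the annulus $r_j\leq|z|<r_{j+1}$ and has diameter at
most $C(r_{j+1}-r_j)$. On the support of a bump of size $\ell$, the modulus
$|z|$ stays in an interval of length $2\ell$. For all but two of the $N_j$
which meet this support, $[r_j,r_{j+1}]$ is contained in that interval. So the
integral of the bump changes by at most $4+C\sum(r_{j+1}-r_j)/\ell\leq C$.

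Apply Lemma 2 to $\tau$, and put $G=fg$. Then $\deg G\leq m$,
$\|\mu_G-\nu\|\leq C$, $G>0$ on $[0,\infty)$, and $G(e^w)\neq0$ for
$|w-x|<\lambda(x)/20$, $x\in\R$.

Fix $x$, and write $r=e^x$, $\lambda=\lambda(x)$, $b=U'(x)$,
$\epsilon=r\lambda/100$ and $E=\log|G|-u$. We have
$\log|G|\leq u*\kappa_\epsilon+E_\epsilon$ everywhere, with equality at $z=r$.
Moreover, $u*\kappa_\epsilon(r)\geq U(x)$. As $\log|z|$ is harmonic, the bound
(\ref{flat}) also holds for $u*\kappa_\epsilon$ when $|\Rea w-x|\leq\lambda/2$.
So, by Lemma~3, the entire function $\Psi(w)=e^{-bw}G(re^w)/G(r)$ satisfies
$$\Psi(0)=1,\qquad|\Psi(w)|\leq(2+|w|/\lambda)^C\quad\mbox{for}\quad
|\Rea w|\leq\lambda/2.$$
Let $\beta=rG'(r)/G(r)$, let $a$ be an integer nearest to $\beta$, and put
$$\Gamma(\theta)=e^{-ia\theta}G(re^{i\theta})/G(r)
=e^{i(b-a)\theta}\Psi(i\theta).$$
The Schwarz lemma gives $|\Psi(w)-1|\leq C|w|/\lambda$ for $|w|\leq\lambda/2$.
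In particular, $|\beta-b|=|\Psi'(0)|\leq C/\lambda$, and so
$|a-b|\leq C/\lambda$. Therefore
\begin{equation}\label{gam}
|\Gamma(\theta)-1|\leq C\,\frac{|\theta|}{\lambda}
\left(1+\frac{|\theta|}{\lambda}\right)^C,\quad|\theta|\leq\pi.
\end{equation}

{\em 3. The multiplier.} Let $M=M_1M_2$, where
$$M_1(z)=\sum_{0\leq k\leq m}c_kz^k,\quad c_k=\inf_{t\in\R}e^{U(t)-kt},
\qquad M_2(z)=\prod_{G(\zeta)=0}(z+|\zeta|),$$
the zeros being repeated according to multiplicity. The coefficients of $M_1$,
$M_2$ and $M$ are positive and log-concave, and $\deg M\leq2m$. Let $s^2$ be
the variance of the distribution with characteristic function
$\xi(\theta)=M(re^{i\theta})/M(r)$. Then $s^2=s_1^2+s_2^2$, where $s_1^2$ and
$s_2^2$ are the variances corresponding to $M_1$ and $M_2$. We claim that for
every $x$
\begin{equation}\label{key}
|\Gamma(\theta)-1|\leq Cs|\theta|\,(1+s|\theta|)^C,\quad|\theta|\leq\pi.
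\end{equation}

First we show that $1/\lambda\leq C(1+s_1)$. We may assume that $\lambda<1$.
Then $\sigma([x-\lambda,x+\lambda])\geq1/\lambda$. So the slopes of the support
lines of $U$ at the points of $[x-\lambda,x+\lambda]$ fill an interval of
length at least $1/\lambda$ containing $b$. This interval contains at least
$1/(2\lambda)$ integers $k$ with $|k-b|\leq1/\lambda$. For each of them the
infimum defining $c_k$ is attained at some $t$ with $|t-x|\leq\lambda$, and
$$\log(c_kr^k)=U(t)-k(t-x)\geq U(x)-|k-b|\lambda\geq U(x)-1.$$
On the other hand, $c_kr^k\leq e^{U(x)}$ for all $k$. Hence all probabilities
$c_kr^k/M_1(r)$ are at most $2e\lambda$, and Chebyshev's inequality gives
$1/\lambda\leq C(1+s_1)$. Together with (\ref{gam}), this proves (\ref{key})
when $s\geq1/8$.

Now let $s<1/8$, and put $t_\zeta=\min\{r/|\zeta|,|\zeta|/r\}$. Since
$s_2^2=\sum t_\zeta/(1+t_\zeta)^2$, we have $\sum t_\zeta\leq4s^2<1/16$. On the
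circle $|z|=r$, the function $zG'(z)/G(z)$ differs from the number of zeros
inside the circle by at most $\sum t_\zeta/(1-t_\zeta)\leq8s^2<1/2$. So this
number equals $a$, and $|\Gamma'/\Gamma|\leq8s^2$. This again gives (\ref{key}).
\vspace{.1in}

{\em 4. Positivity.} We show that all coefficients of $F=GM^K$ are positive if
the integer $K$ is a sufficiently large absolute constant. This is clear for
the two extreme coefficients, so let $0<k<\deg F$. Write $M^K=\sum m_jz^j$.
The function
$$\log G(e^x)+\max_j\,(jx+\log m_j)-kx$$
tends to $+\infty$ as $x\to\pm\infty$. Let $x$ be a point of its minimum, and
use the notation of Steps 2 and 3 for this $x$. By log-concavity, the indices
at which $p_j=m_jr^j/M(r)^K$ is maximal are all the integers of an interval
$[j_-,j_+]$ with integer endpoints. The one-sided derivatives at the minimum
give $j_-\leq k-\beta\leq j_+$. So $j=k-a$ lies in $[j_-,j_+]$, and by
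Chebyshev's inequality
\begin{equation}\label{mode}
p_j\geq c/(1+s\sqrt K).
\end{equation}
The coefficient of $z^k$ in $F$, multiplied by $r^k/F(r)$, equals
$$p_j+\frac1{2\pi}\int_{-\pi}^\pi(\Gamma(\theta)-1)\,\xi(\theta)^K
e^{-ij\theta}\,d\theta.$$
By (\ref{key}) and Lemma 4, for large $K$ the second term has modulus at most
$$C\int_0^\pi s\theta\,(1+cs^2\theta^2)^{-K/8}d\theta
\leq C\min\left\{s,\frac1{Ks}\right\}\leq\frac{CK^{-1/2}}{1+s\sqrt K},$$
with constants independent of $K$. For large $K$ this is less than the right
side of (\ref{mode}). Thus $D(f)\leq\deg F\leq(2K+1)m\leq3(2K+1)\Lambda(f)$.

\subsection{Proof of Theorem 3}

Put $L=\log(2n/\delta)$ and $\alpha=\delta/2$. Let $\nu$ and $m$ be as in
Lemma 1, and $u(z)=\int\log|z-\zeta|\,d\nu$. By (\ref{point}),
$m\leq6n/\delta$.
\vspace{.1in}

{\em 1. Sweeping.} We sweep $\nu$ out of the sector $S=\{|\Arg z|<\alpha\}$,
that is, we replace each mass in $S$ by its harmonic measure on $\partial S$.
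The new measure $\tilde\nu$ has mass $m$, and $\tilde\nu\geq\mu_f$. Harmonic
measure in the strip $|y|<\alpha$ decays exponentially. So the mass of
$\tilde\nu$ outside the annulus $|\log|z||\leq T$ is at most $1$, where
$T=\log R+CL$. The potential $\tilde u(z)=\int\log|z-\zeta|\,d\tilde\nu$ equals
$u$ outside $S$. In $S$ it is the Poisson integral of $u$, so $\tilde u\geq u$.

Sweeping is used in \cite{BE} after a preliminary change of the potential,
which would destroy our prescribed zeros. A reflection argument, similar to
one in \cite{MS2}, shows that no such change is needed. Let
$v(w)=\tilde u(e^w)$ for $|y|\leq\alpha$, and extend $v$ with period
$2i\alpha$. We have
$$v(x+iy)\geq u\bigl(e^{x+i(2\alpha-y)}\bigr),\quad0\leq y\leq\alpha.$$
Indeed, there is equality for $y=\alpha$, and for $y=0$ the inequality follows
from (\ref{ineq}). Inside the strip the left side is the Poisson integral of
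its boundary values, while the right side is subharmonic and at most
$m|x|+O(1)$. Consequently $v(w)\geq u(e^w)$ for $0\leq y\leq2\alpha$, with
equality for $y=\alpha$. So $v$ satisfies the mean value inequality at the
points of the line $y=\alpha$, and it is subharmonic in the plane.

As a function of $e^{\pi w/\alpha}$, $v$ is subharmonic, has logarithmic
growth, and is harmonic off $(-\infty,0]$. Hence, up to a constant, it is the
potential (\ref{pot}) of a measure $\rho$ on $(-\infty,0]$ of mass at most $m$.
It follows that $v(x+iy)\leq v(x)$. For $z\notin S$ we have
$\tilde u(z)=u(z)\leq u(|z|)\leq\tilde u(|z|)$. Thus $\tilde\nu$ is admissible.

Let $h$ be the analytic function in $|y|<\alpha$, real on $\R$, with
$\Rea h=v$. Then
$$h''(w)=\frac{\pi^2}{\alpha^2}\int_{t<0}
J\left(\frac{\pi w}{\alpha}-\log|t|\right)d\rho(t),\qquad
J(w)=\frac1{4\cosh^2(w/2)}.$$
Since $|J'(x+iy)|\leq CJ(x)$ for $|y|\leq\pi/2$, we obtain
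\begin{equation}\label{hh}
0\leq h''(x)\leq Cm/\delta^2,\qquad|h'''(x+iy)|\leq Ch''(x)/\delta
\quad\mbox{for}\quad|y|\leq\delta/4.
\end{equation}

{\em 2. The polynomials.} Apply Lemma 2 to the restriction of
$\tilde\nu-\mu_f$ to the annulus $|\log|z||\leq T$, and put $G=fg$. Then
$\deg G\leq m$, the zeros of $G$ lie in this annulus and outside $S$, and
$\|\mu_G-\tilde\nu\|\leq C$. The function $E=\log|G|-\tilde u$ is harmonic in
$S$. Lemma 3 with $\epsilon=\delta|z|/20$ gives
$|\nabla E(z)|\leq C/(\delta|z|)$ for $|\Arg z|\leq3\alpha/4$. So, by Cauchy's
inequalities, $\log G(e^w)=h(w)+h_1(w)$, where
\begin{equation}\label{h1}
|h_1''|\leq C/\delta^2,\qquad|h_1'''|\leq C/\delta^3
\quad\mbox{for}\quad|y|\leq\delta/4.
\end{equation}
Next let $|z|=r$ and $\epsilon=\delta r/(20m)$. We have
$\log|G(z)|\leq\tilde u(r+\epsilon)+E_\epsilon(z)$,
$\tilde u(r+\epsilon)\leq\tilde u(r)+1$, and $E_\epsilon(r)=E(r)$. So Lemma 3
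gives
\begin{equation}\label{almost}
|G(z)|\leq e^{CL}G(|z|).
\end{equation}

Let $A$ be a large absolute constant, and put
$$K=\lceil AL/\delta^2\rceil,\quad N=\lceil T+1+\log(6Km)\rceil,\quad
F(z)=G(z)\prod_{j=-N}^N(1+e^jz)^K.$$
Then $\deg F\leq m+K(2N+1)$, which is the bound stated in the theorem. It
remains to show that the coefficients of $F$ are positive when $A$ is large
enough. In the rest of the proof, $C$ and $c$ do not depend on $A$.
\vspace{.1in}

{\em 3. The extreme coefficients.} Write $F/G=\prod(1+t_iz)=\sum e_kz^k$, where
$t_1\geq t_2\geq\dots$. Every set of $k-1$ indices omits one of the first $k$,
so $ke_k\geq t_ke_{k-1}$. For $1\leq k\leq2K$ this gives
$$e_{k-1}/e_k\leq2Ke^{1-N}\leq1/(3me^T).$$
The coefficient of $z^j$ in $G/G(0)$ has modulus at most $(me^T)^j$. So for
$k\leq2K$ the coefficient of $z^k$ in $F/G(0)$ is at least
$e_k(1-\sum_{j\geq1}3^{-j})>0$. The same argument for the reciprocal polynomial
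covers $k\geq\deg F-2K$.
\vspace{.1in}

{\em 4. The other coefficients.} Here we use the saddle point method, as in
\cite{DA,MS1}. Let $2K<k<\deg F-2K$, and $H(w)=\log F(e^w)$ for $|y|<\alpha$.
We have
$$H'(-N)\leq\frac{m}{e^{N-T}-1}+K\sum_{j\geq0}\frac1{1+e^j}<2K,$$
and similarly $H'(N)>\deg F-2K$. So $H'(x)=k$ for some $x\in[-N,N]$. Put
$r=e^x$ and
$$s^2=H''(x)=h''(x)+h_1''(x)+K\sum_{|j|\leq N}J(x+j).$$
The last sum lies between $c$ and $C$. By (\ref{hh}) and (\ref{h1}), for large
$A$ we have
$$h''(x)+cK\leq s^2\leq Ae^{CL},\qquad|H'''(x+i\theta)|\leq s^2/\theta_0
\quad\mbox{for}\quad|\theta|\leq\theta_0,$$
where $\theta_0=c\delta\leq\delta/4$. The coefficient of $z^k$ in $F$ is a
positive multiple of
$$\int_{-\pi}^\pi\frac{F(re^{i\theta})}{F(r)}\,e^{-ik\theta}\,d\theta.$$
For $|\theta|\leq\theta_0$ the integrand is $\exp(-s^2\theta^2/2+\omega)$, where
$$|\omega|\leq s^2|\theta|^3/(6\theta_0)\leq s^2\theta^2/6.$$
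It differs from $e^{-s^2\theta^2/2}$ by at most $|\omega|e^{-s^2\theta^2/3}$. As
$s\theta_0\geq c\sqrt A$, this part of the integral equals
$$\frac{\sqrt{2\pi}}{s}\left(1+O(A^{-1/2})\right).$$
For $\theta_0\leq|\theta|\leq\pi$ we use (\ref{almost}) and a factor
$(1+e^jz)^K$ with $|x+j|\leq1$. The integrand has modulus at most
$\exp(CL-cK\theta_0^2)\leq\exp(CL-cAL)$, which is less than $1/(10s)$ for large
$A$. So the integral, which is real, is positive.

\subsection{Proof of Theorem 4}

By Theorem 2, it is enough to compare $B(f)$ with $\Lambda(f)$. We work in the
strip $0<y<2\pi$, where the zeros lie on the line $x=0$. For an interval or a
square $I$, we write $kI$ for its dilate by the factor $k$ about the center.
\vspace{.1in}

{\em The lower bound.} Let $0<\gamma<B(f)$, and take a family of intervals for
which (\ref{bm}) fails. We prove that $\Lambda(f)\geq c\gamma$. Suppose first
that $|I|\geq q_I/10$ for one of them. If $q_I\geq\pi/2$, we use $\phi=1$.
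Otherwise we use (\ref{tent}) with $a=2q_I$.

Now let $|I|<q_I/10$ for all $I$. Going through the intervals in order of
decreasing length, we select a subfamily with disjoint doubles $2I$. Each
interval $I'$ of the family lies in $5I$ for some selected $I$ with
$|I'|\leq|I|$ and $q_{I'}\geq3q_I/4$. So the sum in (\ref{bm}) over the selected
intervals is at least $1/18$. Its terms are less than $1/100$, so after omitting
some of them we may assume that it lies in $[1/18,1]$.

For a selected interval $I$ with center $\theta_I$, put
$$\phi_I(w)=\left|\Rea\sqrt{(w-i\theta_I)^2+|I|^2}\right|-|x|.$$
In each of the half-planes $x>0$ and $x<0$, this is the Poisson integral of
$\sqrt{(|I|^2-(y-\theta_I)^2)^+}$. So $\phi_I\geq0$, its integral over every
vertical line is $\pi|I|^2/2$, and it is subharmonic outside the segment
$i\cdot2I$. Moreover, $\phi_I+|x|$ is subharmonic in the plane. Let
$$\phi(w)=\frac{4|x|}{|w|^2}+\sum_I\frac{\phi_I(w)}{q_I^2}.$$
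The first term equals $|\Rea(4/w)|$, and near the segment $i\cdot2I$ we have
$$\frac{4|x|}{|w|^2}+\frac{\phi_I}{q_I^2}=
\left|\Rea\left(\frac4w-\frac{w}{q_I^2}\right)\right|+\frac{\phi_I+|x|}{q_I^2}.$$
Since the segments are disjoint, $\phi$ is subharmonic for $y>0$. Its integrals
over vertical half-lines $y>0$ are at most $2\pi+\pi/2$, so $\phi/2$ is a test
function. On $iI$ we have $\phi\geq|I|/(2q_I^2)$. Hence
$$\Lambda(f)\geq\sum_I\frac{n(I)|I|}{4q_I^2}\geq\frac{\gamma}{72}.$$

{\em The upper bound.} Let $\gamma>B(f)$, and let $\phi$ be a test function. By
(\ref{reg}) we may take it smooth, and by symmetry it is enough to prove that
the sum of $\phi(i\theta)$ over the arguments $\theta\in(0,\pi]$ of the zeros is
at most $C\gamma$.

Applying (\ref{bm}) to a single interval, we see that $n([0,q])<\gamma q$ for
all $q>0$. For each argument $\theta$, take the largest $\ell$ such that
$n([\theta-\ell,\theta+\ell])\geq100\gamma\ell$. Then $\ell<\theta/99$. From
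these intervals select disjoint ones, $I=[\theta_I-\ell_I,\theta_I+\ell_I]$,
such that the intervals $3I$ cover all the arguments. By maximality and by
(\ref{bm}),
\begin{equation}\label{cl}
n(3I)\leq300\gamma\ell_I,\qquad\sum_I\ell_I^2/\theta_I^2\leq C.
\end{equation}
The squares $Q_I=\{|x|\leq\ell_I,\ y\in I\}$ are disjoint.

Fix $t=\pi2^{-k}$, $k\geq0$, and consider only the intervals with
$t/2<\theta_I\leq t$. Put
$$a_k=\int_{0.2t}^{1.3t}\phi(iy)\,dy,\qquad b_k=\sum\ell_I^2/t^2,$$
$$\Pi_j=\{|x|<jt/10,\ (5-j)t/10<y<(10+j)t/10\},\quad j=1,2,3.$$
Then $4Q_I\subset\Pi_1$, and $\phi\leq20/t$ in $\Pi_3$ by (\ref{point}). Let
$\mathcal P$ be the Poisson integral, in the half-planes $x>0$ and $x<0$, of the
function equal to $\phi(iy)$ on $[0.2t,1.3t]$ and to zero elsewhere. The
maximum principle in the two halves of $\Pi_3$ gives
$$\phi\leq\mathcal P+H|x|\quad\mbox{in}\quad\Pi_2,\qquad H=C/t^2.$$
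Let $\psi=(\phi-H|x|)^+$. Then $\psi\leq\min\{\mathcal P,20/t\}$ in $\Pi_2$. The
integral of $\mathcal P$ over each vertical line is $a_k$, so
$\iint_{\Pi_2}\psi^2\leq Ca_k$. Since $\psi+H|x|=\max\{\phi,H|x|\}$ is
subharmonic, $-\Delta\psi$ is at most $2H$ times the length measure on the line
$x=0$. Integrate this inequality against $\chi^2\psi$, where $0\leq\chi\leq1$ is
supported in $\Pi_2$, equals $1$ on $\Pi_1$, and $|\nabla\chi|\leq C/t$. We get
\begin{equation}\label{energy}
\iint_{\Pi_1}|\nabla\psi|^2\leq4Ha_k+4\iint\psi^2|\nabla\chi|^2\leq Ca_k/t^2.
\end{equation}

For $\theta\in3I$, the mean value inequality and the Poincar\'e trace
inequality in the square $4Q_I$ give
$$\phi(i\theta)\leq\frac{C}{\ell_I^2}\iint_{4Q_I}(\psi+H|x|)
\leq\frac{C}{\ell_I}\left(\int_I\phi(iy)\,dy+\iint_{4Q_I}|\nabla\psi|
+\frac{\ell_I^2}{t^2}\right).$$
The integral of $|\nabla\psi|$ over $4Q_I$ is at most $C$ times the integral
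over $Q_I$ of the Hardy--Littlewood maximal function of
$|\nabla\psi|{\bf1}_{\Pi_1}$. By the Cauchy--Schwarz inequality, the maximal
theorem and (\ref{energy}), the sum of these integrals over our intervals $I$
is at most $C\sqrt{a_kb_k}$. So, by (\ref{cl}), the zeros with arguments in the
corresponding intervals $3I$ contribute at most $C\gamma(a_k+b_k)$. Finally,
$\sum a_k\leq6\pi$, and $\sum b_k\leq C$ by (\ref{cl}). This completes the proof.

\subsection{Proof of Theorem 5}

Let $P$ be a probability measure on $[0,\ell]$ whose Laplace transform vanishes
on $Z$. Moving each mass down to the nearest multiple of $h>0$, we obtain
polynomials $P_h$ with non-negative coefficients, of degree at most $\ell/h$,
such that $P_h(e^{hw})$ tends to this transform locally uniformly as $h\to0$.
If $\phi$ is as in Theorem 5, then
$$\frac1{2h}\left(\phi\left(\frac wh\right)+
\phi\left(\frac{\overline w+2\pi i}{h}\right)\right),\quad0<y<2\pi,$$
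is a test function. By Theorem 1, the sum of $\phi$ over the zeros of
$P_h(e^{hw})$ in the strip $0<y<\pi/h$ is at most $\ell$. For continuous $\phi$,
Hurwitz's theorem gives $\sum_Z\phi\leq\ell$. A general $\phi$ is the pointwise
limit of the functions $(\phi*\kappa_\epsilon)(w+2i\epsilon)$, and we apply
Fatou's lemma. So $\Lambda^*(Z)\leq\ell(Z)$.

Conversely, suppose that $\Lambda^*(Z)<\infty$, and let $Z_0$ be a non-empty
finite part of $Z$. For small $h$, let $f_h$ be the monic polynomial with zeros
$e^{h\zeta}$ and $e^{h\overline\zeta}$, $\zeta\in Z_0$. Take symmetric test
functions $\phi_h$ in $\Omega$ whose sums over these zeros are at least
$\Lambda(f_h)-1$. The functions $\psi_h(w)=h\phi_h(e^{hw})$ are non-negative and
subharmonic for $0<y<2\pi/h$, their vertical integrals are at most $2\pi$, and
they are locally uniformly bounded by (\ref{point}).

By \cite[Theorems 3.2.12, 3.2.13]{H}, along some sequence $h\to0$ they converge
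in $L^1_{\rm loc}$ to a subharmonic function $\psi$ in the upper half-plane.
Moreover, $\limsup\psi_h\leq\psi$ pointwise, and $\psi_h\,dy\to\psi\,dy$ weakly
on each vertical segment. So the vertical integrals of $\psi$ are at most
$2\pi$, and
$$\limsup h\Lambda(f_h)\leq2\sum_{\zeta\in Z_0}\psi(\zeta)\leq2\Lambda^*(Z).$$
Let $F_h$ be the multiple of $f_h$ given by Theorem 2. Then
$F_h(e^{hw})/F_h(1)$ is the Laplace transform of a probability measure on
$[0,C\Lambda^*(Z)+o(1)]$, and it vanishes on $Z_0$. We pass to a weak limit as
$h\to0$, and then to another one as $Z_0$ exhausts $Z$. This gives
$\ell(Z)\leq C\Lambda^*(Z)$.

\subsection{Example}

We show that (\ref{cur}) and (\ref{obr}) can both have the wrong order of
magnitude for the same polynomial. Let $N>4$, $\theta_k=\pi2^{-k}$, and
$$f(z)=\prod_{k=1}^N\left(z^2-2z\cos\theta_k+1\right)^{2^{N-k}},
\qquad n=2^{N+1}-2.$$
The right side of (\ref{cur}) equals $N2^N$. We have
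\begin{equation}\label{count}
n([0,q])\leq2^{N+1}q/\pi,\quad q>0,
\end{equation}
so the right side of (\ref{obr}) is at most $n+2$ for every $\alpha$.

Let $\gamma=2^N\sqrt N$. By (\ref{count}), an interval with
$n(I)\geq\gamma|I|$ satisfies $|I|^2/q_I^2\leq4/(\pi^2N)$. It contains one of
the $\theta_k$, so a disjoint family has at most $N$ members, and (\ref{bm})
holds. Thus $B(f)\leq\gamma$.

On the other hand, the intervals $I_k=[(1-N^{-1/2})\theta_k,\theta_k]$ are
disjoint, $n(I_k)=(\gamma/\pi)|I_k|$, and for them the sum in (\ref{bm}) equals
$1$. Thus $B(f)\geq\gamma/\pi$, and Theorem 4 gives
$$c\,n\sqrt{\log n}\leq D(f)\leq C\,n\sqrt{\log n}.$$

\end{document}
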